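\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\bproof}{\noindent{\bf Proof. }}
\newcommand{\eproof}{\hfill $\bullet$\medskip}
\newcommand{\real}{{\mathbb R}}
\newcommand{\rat}{{\mathbb Q}}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\es}{\emptyset}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\td}{td}

\title{Generic global rigidity of direction-length frameworks in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A direction-length framework $(G,p)$ places the vertices of a mixed graph $G=(V;D,L)$ in $\real^d$, and prescribes the directions of the edges in $D$ and the lengths of the edges in $L$. It is globally rigid if these data determine $p$ up to translation and multiplication by $-1$. For every $d\geq 2$ we characterise the globally rigid generic frameworks by a rank condition on their stresses, and deduce that global rigidity is a generic property. The case $d=2$ proves a conjecture of Clinch, Jackson and Keevash, and completes the combinatorial characterisation of globally rigid generic frameworks in the plane. We also show, in every dimension, that a rigid mixed graph with at least two length edges is globally rigid if and only if all its length edges lie in one globally rigid $M$-component.
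\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that we measure the distances between some pairs of points of a finite configuration, and the directions of the lines through some other pairs. We would like to know whether the configuration can be recovered from the measurements. To formalise this, let $G=(V;D,L)$ be a {\em mixed graph}, that is, a loopless graph whose edge set $E$ is partitioned into a set $D$ of {\em direction edges} and a set $L$ of {\em length edges}, with no parallel edges of the same type. A {\em direction-length framework} in $\real^d$, or {\em realisation} of $G$, is a pair $(G,p)$ with $p:V\to\real^d$. We assume throughout that $d\geq 2$ and $|V|\geq 2$. We orient the edges arbitrarily and write $p_e=p(u)-p(v)$ for $e=uv$.

A framework $(G,q)$ is {\em equivalent} to $(G,p)$ if $p_e$ and $q_e$ are linearly dependent for all $e\in D$ and $\|p_e\|=\|q_e\|$ for all $e\in L$. It is {\em congruent} to $(G,p)$ if $q$ is a translate of $p$ or $-p$. We call $(G,p)$ {\em globally rigid} if all equivalent frameworks are congruent to it, and {\em rigid} if this holds for all equivalent frameworks sufficiently close to it. It is {\em redundantly rigid} if it is rigid after the deletion of any one edge, and {\em generic} if the $d|V|$ coordinates of $p$ are algebraically independent over $\rat$. Rigidity is a {\em generic property}: for a given $d$, it holds for all generic realisations of $G$ or for none. We may therefore speak of rigid and redundantly rigid mixed graphs.

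When there is only one type of constraint, and congruence is redefined accordingly, global rigidity is a generic property as well. This is due to Whiteley \cite{W} for directions, and to Connelly \cite{C} and Gortler, Healy and Thurston \cite{GHT} for lengths. Jackson and Jord\'an \cite{JJ} gave a combinatorial characterisation for lengths in the plane.

Work on frameworks with both types of constraint has concentrated on the plane. Servatius and Whiteley \cite{SW} characterised generic rigidity by means of a matroid $M(G)$ on $E$, and $G$ is called {\em $M$-connected} if this matroid is connected. Necessary conditions for global rigidity were found by Jackson and Jord\'an \cite{JJ1} and by Jackson and Keevash \cite{JK}. One of them is that $G$ be {\em direction-balanced}: if $G$ is the union of two subgraphs, each with at least three vertices, which share exactly two vertices $u,v$, then each subgraph has a direction edge other than $uv$. Clinch \cite{KC} proved the following theorem, extending a result of \cite{JJ1} on circuits of $M(G)$.

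\begin{theorem}[\cite{KC}]\label{thm:clinch}
A generic realisation in $\real^2$ of a rigid $M$-connected mixed graph $G$ is globally rigid if and only if $G$ is $2$-connected and direction-balanced.
\end{theorem}

The closest earlier work to ours is that of Clinch, Jackson and Keevash \cite{CJK}. They call $G$ {\em direction irreducible} if no circuit of $M(G)$ is contained in $D$, and there is no proper induced subgraph $H$ such that the contraction $G/H$ consists of two edge-disjoint spanning trees of direction edges. They reduced the planar problem to such graphs and proved the following.

\begin{theorem}[\cite{CJK}]\label{thm:cjk}
For a direction irreducible mixed graph $G$ with $|L|\geq 2$, the generic realisations of $G$ in $\real^2$ are all globally rigid if and only if $G$ is $2$-connected, direction-balanced and redundantly rigid.
\end{theorem}

This leaves open whether a graph which fails these conditions can have {\em some} globally rigid generic realisation, and hence whether global rigidity is a generic property, even in the plane. It is conjectured in \cite[Conjecture 8.1]{CJK} that no such realisation exists. The conjecture is verified there when $|E|\leq 2|V|-1$, and when $L$ induces a graph which is rigid in the usual bar-joint sense.

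We show that global rigidity is a generic property in every dimension. Let $P$ be the vector space of all maps $V\to\real^d$ modulo translations. We regard configurations as elements of $P$, so that $q$ is congruent to $p$ exactly when $q=\pm p$. For a generic framework $(G,p)$, the configurations which satisfy the direction constraints form the subspace
\[
W(G,p)=\{x\in P: x_e\in\spn{p_e}\mbox{ for all }e\in D\}.
\]
Each $\omega\in\real^L$ defines a symmetric bilinear form on this subspace by
\[
\Omega_\omega(x,y)=\sum_{e\in L}\omega_e\,x_e\cdot y_e\qquad (x,y\in W(G,p)).
\]
We call $\omega$ a {\em stress} of $(G,p)$ if $p\in\ker\Omega_\omega$. The {\em shared stress kernel} $K(G,p)$ is the intersection of the spaces $\ker\Omega_\omega\sub W(G,p)$ over all stresses $\omega$.

\begin{theorem}\label{thm:main}
Suppose $(G,p)$ is a generic direction-length framework in $\real^d$ with $L\neq\es$. Then the following are equivalent.
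\begin{enumerate}
\item[(a)] $(G,p)$ is globally rigid.
\item[(b)] $(G,p)$ has a stress $\omega$ with $\rank\Omega_\omega=\dim W(G,p)-1$.
\item[(c)] $K(G,p)=\spn{p}$.
\item[(d)] Every generic realisation of $G$ in $\real^d$ is globally rigid.
\end{enumerate}
\end{theorem}

If $L=\es$ then no generic realisation is rigid. So (a) and (d) are always equivalent, and we say that $G$ is {\em globally rigid in $\real^d$} when they hold.

Our second result carries the structural part of Theorem \ref{thm:cjk} to all dimensions. It uses the {\em $M$-components} of $G$ in $\real^d$, which are defined in Section \ref{sec:mcomp}. When $d=2$ they are the subgraphs induced by the connected components of $M(G)$.

\begin{theorem}\label{thm:structure}
Suppose $G$ is a mixed graph with $|L|\geq 2$. Then $G$ is globally rigid in $\real^d$ if and only if $G$ is rigid in $\real^d$ and has an $M$-component which contains $L$ and is globally rigid in $\real^d$.
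\end{theorem}

In the plane we obtain a complete characterisation, together with the conjecture of \cite{CJK}.

\begin{theorem}\label{thm:plane}
Suppose $(G,p)$ is a generic direction-length framework in $\real^2$.
\begin{enumerate}
\item[(a)] $(G,p)$ is globally rigid if and only if $G$ is rigid and either $|L|=1$ or $L$ is contained in a rigid, direction-balanced $M$-component of $G$.
\item[(b)] If $G$ is direction irreducible and $|L|\geq 2$, then $(G,p)$ is globally rigid if and only if $G$ is $2$-connected, direction-balanced and redundantly rigid.
\end{enumerate}
\end{theorem}

The class of graphs described here is the one found in \cite{CJK}. What is new is that it decides the global rigidity of each individual generic framework.

The arguments of \cite{JK,CJK} release one constraint and follow the resulting motion. We instead keep all the directions fixed. The lengths then become positive semidefinite quadratic forms on $W(G,p)$, and $p$ is generic over the field generated by their coefficients. This allows us to adapt the stress argument of Connelly \cite{C} and the mod $2$ degree argument of Gortler, Healy and Thurston \cite{GHT}, to whom the strategy of the proof of Theorem \ref{thm:main} is due. Theorem \ref{thm:structure} is a counterpart of the theorem of Garamv\"olgyi, Gortler and Jord\'an \cite{GGJ} that globally rigid bar-joint graphs with at least $d+2$ vertices are $M$-connected. A globally rigid mixed graph can have many $M$-components, and our main task is to show that the one containing $L$ cannot move. We do this by examining the poles of the forces in the direction edges along a motion.

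Section \ref{sec:prelim} contains preliminaries and Section \ref{sec:fixed} studies realisations with fixed directions. Theorem \ref{thm:main} is proved in Section \ref{sec:main}. Section \ref{sec:comp} concerns $M$-components and leads to the proofs of Theorems \ref{thm:structure} and \ref{thm:plane} in Section \ref{sec:proofs}. Section \ref{sec:alg} gives an algorithm, and Section \ref{sec:close} gives two examples and a further sufficient condition.

\section{Preliminaries}\label{sec:prelim}

We begin with the algebraic, combinatorial and topological facts that we need.

\subsection{Generic points of rational maps}

Let $F$ be a subfield of $\real$. A point of $\real^N$ is {\em generic over $F$} if its coordinates are algebraically independent over $F$. A rational function over $F$ which vanishes at such a point vanishes identically. We write $\td$ for transcendence degree. Part (c) of the next lemma is essentially due to Connelly \cite{C}.

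\begin{lemma}\label{lem:generic}
Let $\Phi=(\Phi_1,\dots,\Phi_m)$ be a vector of rational functions in $N$ variables over $F$, and let $p\in\real^N$ be generic over $F$.
\begin{enumerate}
\item[(a)] $\rank d\Phi_p=\td[F(\Phi(p)):F]$.
\item[(b)] Near $p$, the set $\{x\in\real^N:\Phi(x)=\Phi(p)\}$ is a smooth submanifold whose tangent space at $p$ is $\ker d\Phi_p$.
\item[(c)] If $\Phi$ is defined at $q$ and $\Phi(q)=\Phi(p)$, then every $\lambda\in\real^m$ with $\lambda^Td\Phi_p=0$ satisfies $\lambda^Td\Phi_q=0$.
\end{enumerate}
\end{lemma}

\bproof
Part (a) is the Jacobian criterion for algebraic independence in characteristic zero. Let $r=\rank d\Phi_p$. The minors of $d\Phi$ of order $r+1$ vanish at $p$, and hence identically. So $d\Phi$ has constant rank near $p$, and (b) follows from the constant rank theorem.

For (c), put $y=\Phi(p)$. By (a) we may assume that $y_1,\dots,y_r$ is a transcendence basis of $F(y)$ over $F$. For each $j>r$ choose a non-zero polynomial $h_j\in F[Y_1,\dots,Y_r,Y_j]$ with $h_j(y)=0$ and with least possible degree in $Y_j$. This degree is positive, and its minimality gives $(\partial h_j/\partial Y_j)(y)\neq 0$. Hence the $m-r$ gradients $\nabla h_j(y)$ are linearly independent. The function $h_j\circ\Phi$ vanishes at $p$, so vanishes identically. Differentiating at $p$ and at $q$ gives $\nabla h_j(y)^Td\Phi_p=0=\nabla h_j(y)^Td\Phi_q$. Thus the gradients form a basis for the left kernel of $d\Phi_p$, and they lie in the left kernel of $d\Phi_q$.
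\eproof

\subsection{Rigidity}\label{sec:rigid}

We fix $v_0\in V$ and use the entries of the vectors $x(v)-x(v_0)$, $v\neq v_0$, as coordinates on $P$. Let $(G,p)$ be a generic framework. Then $p$ is generic over $\rat$ as a point of $P$, and we write $\rat(p)$ for the field generated by its coordinates in $P$.

The {\em slope} of a vector $y\in\real^d$ with $y_1\neq 0$ is $s(y)=(y_2/y_1,\dots,y_d/y_1)$. Note that
\begin{equation}\label{eq:slope}
\ker ds_y=\spn{y}\qquad\mbox{and}\qquad ds_{ty}=t^{-1}ds_y\quad(t\neq 0).
\end{equation}
The {\em rigidity map} $\Phi_G$ sends $x\in P$ to the list consisting of $\|x_e\|^2$ for $e\in L$ and $s(x_e)$ for $e\in D$. It is rational over $\rat$, and the kernel of its derivative at $p$ is the space of {\em infinitesimal motions}
\[
Z(G,p)=\{z\in W(G,p):p_e\cdot z_e=0\mbox{ for all }e\in L\}.
\]
By Lemma \ref{lem:generic}(b), the configurations equivalent to $p$ form a manifold near $p$ with tangent space $Z(G,p)$. In particular, $G$ is rigid if and only if $Z(G,p)=\{0\}$. Note that $p\notin Z(G,p)$ when $L\neq\es$.

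\subsection{Equilibria and $M$-components}\label{sec:mcomp}

Call a vector $a\in\real^d$ {\em admissible} for an edge $e$ if either $e\in L$ and $a\in\spn{p_e}$, or $e\in D$ and $a\cdot p_e=0$. Let $R_e$ be the space of functionals $x\mapsto a\cdot x_e$ on $P$ with $a$ admissible for $e$. This is the span of the rows of $(d\Phi_G)_p$ which belong to $e$. For $A\sub E$ put $R_A=\sum_{e\in A}R_e$ and $r(A)=\dim R_A$. The function $r$ is the same for all generic $p$, and $\dim Z(G,p)=\dim P-r(E)$. When $d=2$, $r$ is the rank function of $M(G)$.

An {\em equilibrium} of $(G,p)$ is a family $\tau=(\tau_e)_{e\in E}$ of admissible vectors such that
\begin{equation}\label{eq:equil}
\sum_{e\in E}\tau_e\cdot x_e=0\qquad\mbox{for all }x\in P.
\end{equation}
The annihilator of $W(G,p)$ is $R_D$. Hence $\omega\in\real^L$ is a stress if and only if there is an equilibrium $\tau$ with $\tau_e=\omega_ep_e$ for all $e\in L$.

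A set $A\sub E$ is a {\em separator} if $r(A)+r(E\sm A)=r(E)$, that is, if $R_A\cap R_{E\sm A}=\{0\}$. Equivalently, the restriction of every equilibrium to $A$, extended by zero, is again an equilibrium. In particular, the restriction of a stress to the length edges of a separator is a stress. Separators are closed under complements and intersections, so the minimal non-empty separators partition $E$. The subgraphs they induce are the {\em $M$-components} of $G$ in $\real^d$. We say that $G$ is {\em $M$-connected} if it has exactly one $M$-component; here we allow $G$ to have isolated vertices. A separator of an $M$-component is a separator of $G$, so $M$-components are $M$-connected.

Equation (\ref{eq:equil}) says that $\tau$ is a circulation on $G$ with values in $\real^d$. The restriction of a circulation to a block of $G$ is a circulation, so the edge set of each block is a separator. It follows that every $M$-component is connected, and is $2$-connected if it has at least three vertices.

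\subsection{Degree modulo two}

\begin{lemma}\label{lem:degree}
Let $X$ be a compact smooth manifold without boundary, of dimension $n\geq 1$, and let $\varphi:X\to\real^n$ be smooth. Then every regular value of $\varphi$ has an even number of preimages.
\end{lemma}

\bproof
Since $\real^n$ is connected, the parity of the number of preimages is the same for all regular values \cite[\S4]{M}. A point outside the compact set $\varphi(X)$ is a regular value with no preimages.
\eproof

\section{Realisations with fixed directions}\label{sec:fixed}

In this section and the next, $(G,p)$ is a generic framework, $W=W(G,p)$, and $F$ is the field generated over $\rat$ by the entries of the slopes $s(p_e)$, $e\in D$. Although $W$ is defined in terms of $p$, the point $p$ is not special in it.

\begin{lemma}\label{lem:relative}
The space $W$ has a basis of vectors with coordinates in $F$. The coordinate vector $\xi$ of $p$ with respect to such a basis is generic over $F$.
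\end{lemma}

\bproof
The conditions $x_e\in\spn{(1,s(p_e))}$, $e\in D$, which define $W$ are linear equations over $F$. This gives the basis. By (\ref{eq:slope}), $W$ is also the kernel of the derivative at $p$ of the map $x\mapsto(s(x_e))_{e\in D}$. So $\td[F:\rat]=\dim P-\dim W$ by Lemma \ref{lem:generic}(a). Since $F(\xi)=\rat(p)$ has transcendence degree $\dim P$ over $\rat$, we have $\td[F(\xi):F]=\dim W$. This is the number of entries of $\xi$.
\eproof

We fix such a basis, and define
\[
f:W\to\real^L,\qquad f(x)=(\|x_e\|^2)_{e\in L}.
\]
The components of $f$ are quadratic forms over $F$, so Lemma \ref{lem:generic} applies to $f$ at $p$. The configurations equivalent to $p$ are precisely the points of $f^{-1}(f(p))$. We have $df_q(x)=(2q_e\cdot x_e)_{e\in L}$. Hence $\ker df_p=Z(G,p)$ and
\begin{equation}\label{eq:df}
\omega\cdot df_q(x)=2\Omega_\omega(q,x)\qquad(\omega\in\real^L,\ q,x\in W).
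\end{equation}
Thus the stresses of $(G,p)$ form the orthogonal complement of the image of $df_p$.

For bar-joint versions of the next lemma, and more on shared stress kernels in that setting, see \cite{C,G,GHT}.

\begin{lemma}\label{lem:kernel}
The space $K(G,p)$ contains every configuration equivalent to $p$, and contains $Z(G,p)$.
\end{lemma}

\bproof
Suppose $f(q)=f(p)$ and $\omega$ is a stress. Lemma \ref{lem:generic}(c) gives $\omega^Tdf_q=0$, so $q\in\ker\Omega_\omega$ by (\ref{eq:df}). Thus the linear space $K(G,p)$ contains $f^{-1}(f(p))$. It therefore contains the tangent space of this set at $p$, which is $Z(G,p)$.
\eproof

The components of $f$ may be far more numerous than the dimension of $W$, which prevents a direct use of Lemma \ref{lem:degree}. The remedy, as in \cite{GHT}, is to restrict $f$ to the kernel of a stress.

\begin{lemma}\label{lem:flat}
Suppose $G$ is rigid. Let $\omega$ be a stress of $(G,p)$ for which $\rank\Omega_\omega$ is as large as possible, and let $U=\ker\Omega_\omega$. Then $f(U)\sub df_p(U)$.
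\end{lemma}

\bproof
Consider
\[
\mathcal N=\{(x,\eta)\in W\times\real^L:\Omega_\eta(x,\cdot)=0\},
\]
where all forms are taken on the fixed space $W$. Since $G$ is rigid, $df_p$ is injective. By (\ref{eq:df}), the map $\eta\mapsto\Omega_\eta(p,\cdot)$ is therefore onto the dual space of $W$. So the map defining $\mathcal N$ is a submersion at $(p,\omega)$, and $\mathcal N$ is a manifold near this point, with tangent space
\begin{equation}\label{eq:tangent}
\{(x',\eta'):\Omega_{\eta'}(p,\cdot)+\Omega_\omega(x',\cdot)=0\}.
\end{equation}

Let $\rho=\rank\Omega_\omega$. We claim that $\rank\Omega_\eta=\rho$ for all $(x,\eta)\in\mathcal N$ close to $(p,\omega)$. The inequality $\rank\Omega_\eta\geq\rho$ holds by continuity. For the other inequality, Cramer's rule gives vectors $b_1(x),\dots,b_m(x)$ of rational functions over $F$, where $m=|L|-\dim W$, which form a basis for the left kernel of $df_x$ for all $x$ near $p$. Put $\eta=\sum_ic_ib_i(x)$. Each minor of order $\rho+1$ of the matrix of $\Omega_\eta$ is a polynomial in $c_1,\dots,c_m$ whose coefficients are rational functions of $x$ over $F$. By the choice of $\omega$, these coefficients vanish at $x=p$. By Lemma \ref{lem:relative} they vanish identically, and the claim follows.

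Now let $u\in U$, and let $\eta'\in\real^L$ be orthogonal to $df_p(U)$. It suffices to show that $\eta'\cdot f(u)=0$. The functional $\Omega_{\eta'}(p,\cdot)$ vanishes on $U=\ker\Omega_\omega$, so it equals $-\Omega_\omega(x',\cdot)$ for some $x'\in W$. By (\ref{eq:tangent}) there is a smooth curve $(x(t),\eta(t))$ in $\mathcal N$ which passes through $(p,\omega)$ at $t=0$ with velocity $(x',\eta')$. The forms $\Omega_{\eta(t)}$ have constant rank for small $t$, so we can choose $u(t)\in\ker\Omega_{\eta(t)}$ depending smoothly on $t$, with $u(0)=u$. Differentiating $\Omega_{\eta(t)}(u(t),u)=0$ at $t=0$ gives
\[
\Omega_{\eta'}(u,u)+\Omega_\omega(u'(0),u)=0.
\]
The first term is $\eta'\cdot f(u)$, and the second is zero since $u\in U$.
\eproof

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We first show that (a) implies (b). Suppose $(G,p)$ is globally rigid. Then $Z(G,p)=\{0\}$, so $df_p$ is injective. Choose $\omega$ and $U$ as in Lemma \ref{lem:flat}, and let $k=\dim U$. We have $p\in U$, and must show that $k=1$. Suppose for a contradiction that $k\geq 2$.

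For $y\in\real^L$ put $\sigma(y)=\sum_{e\in L}y_e$. If $x\in W$ and $\sigma(f(x))=0$, then $x_e=0$ for all $e\in L$, so $x\in Z(G,p)$ and $x=0$. Thus $\sigma\circ f$ is a positive definite quadratic form on $W$. The space $df_p(U)$ has dimension $k$ and contains $f(p)$, so
\[
Y=\{y\in df_p(U):\sigma(y)=1\}
\]
is an affine space of dimension $k-1$. Let $X$ be the real projective space of lines through the origin in $U$. It is a compact manifold without boundary, also of dimension $k-1$. By Lemma \ref{lem:flat} we can define a smooth map
\[
\varphi:X\to Y,\qquad\varphi(\spn{x})=\frac{f(x)}{\sigma(f(x))}.
\]

If $\varphi(\spn{x})=\varphi(\spn{p})$ then we can rescale $x$ so that $f(x)=f(p)$, and global rigidity gives $x=\pm p$. So $\spn p$ is the only preimage of $\varphi(\spn p)$. Near $\spn p$ we may identify $X$ with the ellipsoid $\{x\in U:\sigma(f(x))=\sigma(f(p))\}$, on which $\varphi$ is a non-zero constant multiple of $f$. As $df_p$ is injective, so is the derivative of $\varphi$ at $\spn p$. Hence $\varphi(\spn p)$ is a regular value with exactly one preimage. This contradicts Lemma \ref{lem:degree}, and proves (b).

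Next, (b) implies (c), because $\spn p\sub K(G,p)\sub\ker\Omega_\omega$. If (c) holds and $(G,q)$ is equivalent to $(G,p)$, then Lemma \ref{lem:kernel} gives $q=tp$ for some $t\in\real$, and any length edge forces $t=\pm1$. So (c) implies (a).

Clearly (d) implies (a). To complete the proof it is enough to show that $\dim K(G,p)=\dim K(G,p')$ for any other generic realisation $(G,p')$. We can compute $K(G,p)$ by solving three systems of linear equations in turn.
\begin{enumerate}
\item[(S1)] Find a basis $w_1,\dots,w_n$ for the solutions $x\in P$ of $(p_e)_i(x_e)_j=(p_e)_j(x_e)_i$, where $e\in D$ and $1\leq i<j\leq d$.
\item[(S2)] Find a basis $\omega^1,\dots,\omega^m$ for the solutions $\omega\in\real^L$ of $\Omega_\omega(p,w_i)=0$, where $1\leq i\leq n$.
\item[(S3)] Find the dimension of the space of solutions $c\in\real^n$ of $\sum_ic_i\Omega_{\omega^l}(w_i,w_j)=0$, where $1\leq j\leq n$ and $1\leq l\leq m$.
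\end{enumerate}
All three steps can be carried out over $\rat(p)$. The field isomorphism $\rat(p)\to\rat(p')$ which takes $p$ to $p'$ turns this into a valid computation for $p'$ with the same answer.
\eproof

\section{$M$-components and the shared stress kernel}\label{sec:comp}

We first show that the length edges of a globally rigid graph cannot be separated. The idea, which has a bar-joint precursor in \cite{GGJ}, is to rescale the lengths on one side of a separator.

\begin{lemma}\label{lem:onecomp}
If $G$ is globally rigid in $\real^d$, then $L$ is contained in one $M$-component of $G$.
\end{lemma}

\bproof
Let $(G,p)$ be generic. Suppose there is a separator $A$ for which $L_1=L\cap A$ and $L_2=L\sm A$ are both non-empty. Put $G_i=(V;D,L_i)$, so that $W(G_i,p)=W(G,p)$. Each stress $\omega$ of $(G,p)$ restricts to a stress $\omega^i$ of $(G_i,p)$, and $\Omega_\omega=\Omega_{\omega^1}+\Omega_{\omega^2}$. Hence
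\[
K(G_1,p)\cap K(G_2,p)\sub K(G,p).
\]

Define $y\in\real^L$ by $y_e=\|p_e\|^2$ for $e\in L_1$ and $y_e=0$ for $e\in L_2$. Then $\omega\cdot y=\Omega_{\omega^1}(p,p)=0$ for every stress $\omega$, so $y$ lies in the image of $df_p$. Choose $x\in W(G,p)$ with $p_e\cdot x_e=y_e$ for all $e\in L$. Then $x-p\in Z(G_1,p)$ and $x\in Z(G_2,p)$. Lemma \ref{lem:kernel}, applied to $G_1$ and $G_2$, gives $x\in K(G_1,p)\cap K(G_2,p)\sub K(G,p)$. But $x\notin\spn p$, since $L_1$ and $L_2$ are non-empty. This contradicts Theorem \ref{thm:main}.
\eproof

Our next lemma describes how an equilibrium changes when we pass to an equivalent framework. The force in a direction edge varies inversely with the signed length of that edge.

\begin{lemma}\label{lem:transport}
Let $\tau$ be an equilibrium of a generic framework $(G,p)$, with $\tau_e=\omega_ep_e$ for $e\in L$. Suppose $(G,q)$ is equivalent to $(G,p)$, and $q_e=t_ep_e$ with $t_e\neq0$ for each $e\in D$. Then
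\[
\sum_{e\in L}\omega_e\,q_e\cdot x_e+\sum_{e\in D}t_e^{-1}\,\tau_e\cdot x_e=0\qquad\mbox{for all }x\in P.
\]
\end{lemma}

\bproof
Put $\lambda_e=\omega_e/2$ for $e\in L$. For $e\in D$ we have $\tau_e\cdot p_e=0$, so by (\ref{eq:slope}) there is a vector $\lambda_e\in\real^{d-1}$ with $\lambda_e^Tds_{p_e}=\tau_e^T$. Now (\ref{eq:equil}) says that $\lambda^T(d\Phi_G)_p=0$. The map $\Phi_G$ is defined at $q$ and $\Phi_G(q)=\Phi_G(p)$, so $\lambda^T(d\Phi_G)_q=0$ by Lemma \ref{lem:generic}(c). Since $ds_{q_e}=t_e^{-1}ds_{p_e}$, this is the required identity.
\eproof

Lemma \ref{lem:kernel} shows that $K(G,p)$ always contains $Z(G,p)+\spn p$. The key to Theorem \ref{thm:structure} is that equality rules out any real flexibility when $G$ is $M$-connected.

\begin{lemma}\label{lem:poles}
Let $(G,p)$ be a generic realisation of an $M$-connected mixed graph, possibly with isolated vertices. Suppose that $|L|\geq2$ and $K(G,p)=Z(G,p)+\spn p$. Then $z_e=0$ for all $z\in Z(G,p)$ and all $e\in E$.
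\end{lemma}

\bproof
Write $K=K(G,p)$ and $Z=Z(G,p)$. We first show that $D\neq\es$. Otherwise $W(G,p)=P$, and $Bp\in K$ for every $d\times d$ matrix $B$, because $\Omega_\omega(Bp,x)=\Omega_\omega(p,B^Tx)=0$ for every stress $\omega$ and every $x\in P$. Let $e,g$ be distinct length edges. Since $p_e$ and $p_g$ are linearly independent, we can choose $B$ with $Bp_e=p_e$ and $Bp_g=0$. However, every $x\in Z+\spn p$ satisfies $p_e\cdot x_e/\|p_e\|^2=p_g\cdot x_g/\|p_g\|^2$, and $x=Bp$ does not. This contradiction shows that $D\neq\es$. Since $G$ is $M$-connected, it follows that $L$ is not a separator.

Let $z\in Z$. For $c\in\real$ put $D_c=\{e\in D:z_e=cp_e\}$. The non-empty sets $D_c$ partition $D$. Given $x\in P$ and an equilibrium $\tau$, with $\tau_e=\omega_ep_e$ for $e\in L$, put
\[
\alpha=\sum_{e\in L}\tau_e\cdot x_e,\qquad
\beta=\sum_{e\in L}\omega_e\,z_e\cdot x_e,\qquad
a_c=\sum_{e\in D_c}\tau_e\cdot x_e.
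\]

Suppose that $z_g\neq0$ for some $g\in L$. We may assume that $z$ has been scaled so that $\|z_g\|=\|p_g\|$. Let $S$ be the set of configurations equivalent to $p$, and let $S'=\{q\in K:\|q_g\|=\|p_g\|\}$. Lemma \ref{lem:kernel} gives $S\sub S'$. Near $p$, both sets are submanifolds of $P$ of dimension $\dim Z=\dim K-1$, so they coincide in a neighbourhood of $p$. As $z_g\cdot p_g=0$, the configuration $p\cos\theta+z\sin\theta$ lies in $S'$ for all $\theta$, and hence lies in $S$ for small $\theta$. Lemma \ref{lem:transport} now gives
\[
\alpha\cos\theta+\beta\sin\theta+\sum_c\frac{a_c}{\cos\theta+c\sin\theta}=0
\]
for small $\theta$. Multiplying by $\cos\theta$ and putting $t=\tan\theta$, we obtain
\[
\frac{\alpha+\beta t}{1+t^2}+\sum_c\frac{a_c}{1+ct}=0.
\]
This holds for all small $t$, so it is an identity of rational functions. The sum over $c$ has only real poles, so the first term has no pole at $t=\pm i$. Hence $\alpha=\beta=0$. Since $\alpha=0$ for all $\tau$ and $x$, the set $L$ is a separator, which is a contradiction.

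Thus $z_e=0$ for all $e\in L$. It follows that $p+tz$ is equivalent to $p$ for all $t$, and Lemma \ref{lem:transport} gives
\[
\alpha+\sum_c\frac{a_c}{1+ct}=0
\]
for small $t$. This is again an identity of rational functions. For $c\neq0$, the absence of a pole at $t=-1/c$ gives $a_c=0$. As this holds for all $\tau$ and $x$, the set $D_c$ is a separator. It is not equal to $E$, so it is empty. Hence $D=D_0$, and $z_e=0$ for all $e\in D$.
\eproof

\section{Proofs of Theorems \ref{thm:structure} and \ref{thm:plane}}\label{sec:proofs}

\noindent{\bf Proof of Theorem \ref{thm:structure}.}
Let $(G,p)$ be generic. Suppose first that $G$ is rigid and has a globally rigid $M$-component $H$ containing $L$. Let $(G,q)$ be equivalent to $(G,p)$. Since $H$ is globally rigid we may assume, replacing $q$ by $-q$ if necessary, that $q_e=p_e$ for all $e\in L$. Then $q-p\in Z(G,p)=\{0\}$. So $G$ is globally rigid.

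Conversely, suppose that $G$ is globally rigid. Then $G$ is rigid, and by Lemma \ref{lem:onecomp} it has an $M$-component $H$ which contains $L$. Let $G'$ be the spanning subgraph of $G$ with edge set $E(H)$. Put $A=E\sm E(H)\sub D$ and $k=r(A)$. Since $A$ is a separator and $r(E)=\dim P$, we have
\[
\dim Z(G',p)=\dim P-r(E(H))=k.
\]
Every equilibrium of $(G,p)$ restricts to an equilibrium of $(G',p)$, so every stress of $(G,p)$ is a stress of $(G',p)$. Since $W(G,p)\sub W(G',p)$, this and Theorem \ref{thm:main} give
\[
K(G',p)\cap W(G,p)\sub K(G,p)=\spn p.
\]
The subspace $W(G,p)$ is cut out of $W(G',p)$ by the functionals in $R_A$, so it has codimension at most $k$ there. Hence $\dim K(G',p)\leq k+1$. On the other hand, Lemma \ref{lem:kernel} shows that $K(G',p)$ contains $Z(G',p)+\spn p$, which has dimension $k+1$. So these two spaces are equal, and Lemma \ref{lem:poles} applies to $G'$.

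Now take any realisation of $H$ which is equivalent to $(H,p|_{V(H)})$, and extend it arbitrarily to a configuration $q$ on $V$. Then $(G',q)$ is equivalent to $(G',p)$. By Lemma \ref{lem:kernel}, $q=tp+z$ for some $t\in\real$ and $z\in Z(G',p)$. By Lemma \ref{lem:poles}, $q_e=tp_e$ for all $e\in E(H)$. The length edges force $t=\pm1$, and $H$ is connected, so $q|_{V(H)}$ is congruent to $p|_{V(H)}$. Thus $H$ is globally rigid.
\eproof

\noindent{\bf Proof of Theorem \ref{thm:plane}.}
(a) We may assume that $G$ is rigid, so that $L\neq\es$. If $|L|=1$ then $Z(G,p)=\{0\}$ has codimension one in $W(G,p)$. Hence $W(G,p)=\spn p$ and $(G,p)$ is globally rigid, as was already shown in \cite{SW}. If $|L|\geq2$, then an $M$-component containing $L$ has at least three vertices, so is $2$-connected. By Theorem \ref{thm:clinch}, it is globally rigid if and only if it is rigid and direction-balanced. The result now follows from Theorems \ref{thm:main} and \ref{thm:structure}.

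(b) This follows from Theorem \ref{thm:cjk} and the equivalence of (a) and (d) in Theorem \ref{thm:main}.
\eproof

To see how Theorem \ref{thm:structure} extends the necessity of redundant rigidity in Theorem \ref{thm:cjk}, let $G$ be direction irreducible and globally rigid in $\real^2$, with $|L|\geq 2$. Let $H$ be the $M$-component given by Theorem \ref{thm:structure}, and let $A=E\sm E(H)$. A circuit of $M(G)$ meeting $A$ would be contained in $A\sub D$, so there is no such circuit. As $H$ is rigid, a vertex set $X\supseteq V(H)$ therefore induces at most $2|X\sm V(H)|$ edges of $A$, with equality when $X=V$. A non-empty set $X$ disjoint from $V(H)$ induces at most $2|X|-2$ edges. So $H$ is an induced subgraph, and by Nash-Williams' forest decomposition theorem \cite{NW}, $G/H$ consists of two edge-disjoint spanning trees. Irreducibility forces $G=H$. Thus $G$ is rigid and $M$-connected, and hence redundantly rigid.

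\section{Algorithmic considerations}\label{sec:alg}

A deterministic polynomial algorithm is given in \cite{CJK} for testing whether all generic realisations of a mixed graph in the plane are globally rigid. By Theorem \ref{thm:main}, a negative answer means that none of them is. In higher dimensions we obtain a randomised algorithm, similar to the one for bar-joint frameworks in \cite{GHT}.

\begin{cor}\label{cor:alg}
There is a randomised algorithm, with running time polynomial in $|V|$ and $d$, which decides whether $G$ is globally rigid in $\real^d$ with error probability at most $1/3$.
\end{cor}

\bproof
We may assume that $L\neq\es$. Let $N=\dim P=d(|V|-1)$. Choose the $N$ coordinates of $p$ independently and uniformly from $\{1,\dots,21N^3\}$, carry out (S1)--(S3) by Gaussian elimination over $\rat$, and accept if the answer is $1$. By Theorem \ref{thm:main}, we need only bound the probability that the answer differs from the generic one.

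Consider a matrix of rank at most $N$ whose entries are polynomials in $p$ of degree at most $\delta$, and let $h$ be a non-zero minor of largest order (with $h=1$ if the rank is zero). Then $\deg h\leq N\delta$. Cramer's rule gives vectors of polynomials of degree at most $N\delta$ which form a basis for the kernel wherever $h\neq0$. We apply this to (S1), (S2) and (S3) in turn, with $\delta=1$, $\delta=N+1$ and $\delta=N^2+3N$. The answer, which does not depend on the bases chosen, is therefore the generic one outside the zero set of a non-zero polynomial of degree at most $N^3+4N^2+2N\leq7N^3$. By the Schwartz--Zippel lemma \cite{S}, this polynomial vanishes at $p$ with probability at most $1/3$.
\eproof

\section{Closing remarks}\label{sec:close}

Theorem \ref{thm:structure} reduces global rigidity to rigidity and the $M$-connected case, but we have no combinatorial solution of this case when $d\geq3$. Two examples in $\real^3$ show that the planar answer does not carry over. In both we use the fact that the edges of a triangle of direction edges lie in a single $M$-component. Indeed, sending a normal vector of the triangle around it gives an equilibrium, and no restriction of this to one or two edges is a circulation. We identify each vertex with its position in a generic realisation.

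\medskip
\noindent{\bf Example 1.} {\em A globally rigid $M$-connected graph need not be redundantly rigid.}
Let $V=\{a,b,c,v\}$, $D=\{ab,bc,ca,av\}$ and $L=\{ab,bv,cv\}$, and place $a$ at the origin. Up to congruence, an equivalent framework fixes $a,b,c$ and moves $v$ to $tv$ for some $t\in\real$. If $t\neq1$, the edges $bv$ and $cv$ give $2v\cdot b=(t+1)\|v\|^2=2v\cdot c$, contrary to genericity. So $G$ is globally rigid. The graph $G-av$ is not rigid, since $v$ can rotate about the line $bc$. By Theorem \ref{thm:structure}, the $M$-component containing $L$ is rigid. It therefore contains $av$ and, having rank $9$, it also meets the direction triangle. So $G$ is $M$-connected.

\medskip
\noindent{\bf Example 2.} {\em A rigid $M$-connected graph need not be globally rigid, even if all pairs of vertices are adjacent.}
Let $X=\{x_1,x_2\}$ and $Y=\{y_1,y_2,y_3\}$. Join all pairs within $X$ and within $Y$ by direction edges, and all pairs between $X$ and $Y$ by length edges. There is a unique point which is equidistant from $x_1,x_2$ and also equidistant from $y_1,y_2,y_3$. Take it as the origin, and put $\alpha=\|x_i\|$ and $\beta=\|y_j\|$. Five generic points do not lie on a sphere, so $\alpha\neq\beta$. Multiplying $X$ by $\beta/\alpha$ and $Y$ by $\alpha/\beta$ preserves the directions and the squared lengths $\alpha^2+\beta^2-2x_i\cdot y_j$, but changes $\|x_1-x_2\|$. So $G$ is not globally rigid.

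The space $W(G,p)$ is $5$-dimensional, and consists of the maps $x_i\mapsto sx_i+c$, $y_j\mapsto ty_j$ with $s,t\in\real$ and $c\in\real^3$. Such a map lies in $Z(G,p)$ when
\[
s\alpha^2+t\beta^2-(s+t)\,x_i\cdot y_j+c\cdot(x_i-y_j)=0\qquad\mbox{for all }i,j.
\]
Taking differences in both $i$ and $j$ gives $s+t=0$. Taking differences in $i$ and in $j$ separately then gives $c=0$, and finally $s=0$. So $G$ is rigid, and its space of stresses has dimension $6-5=1$. Choose $\eta\in\real^3\sm\{0\}$ with $\sum_j\eta_j=0$ and $\sum_j\eta_j(x_1-x_2)\cdot y_j=0$. By genericity no $\eta_j$ is zero. The weights $\omega_{x_iy_j}=(-1)^i\eta_j$ satisfy $\Omega_\omega=0$, so they span the space of stresses. Hence $L$ lies in one $M$-component $H$, and $H$ carries an equilibrium which is non-zero on every length edge. The length edges at any vertex have linearly independent directions, so $H$ contains a direction edge at every vertex. Thus $H=G$.

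\medskip
One sufficient condition does survive in all dimensions. Tanigawa \cite{T} proved that a bar-joint graph is globally rigid if it remains rigid after the deletion of any vertex. We end with the corresponding statement for mixed graphs.

\begin{theorem}\label{thm:vertex}
Suppose $|V|\geq3$ and $G-v$ is rigid in $\real^d$ for every $v\in V$. Then $G$ is globally rigid in $\real^d$.
\end{theorem}

\bproof
An infinitesimal motion is constant on each set $V-v$, so $G$ is rigid. Let $(G,p)$ be generic and let $(G,q)$ be equivalent to it. In the notation of Section \ref{sec:fixed}, Lemma \ref{lem:generic}(a) shows that $F(f(q))=F(f(p))$ has transcendence degree $\dim W$ over $F$. So the coordinate vector $\zeta$ of $q$ in $W$ is generic over $F$, and there is an $F$-isomorphism $F(\xi)\to F(\zeta)$ which takes $p$ to $q$. Hence $q$ is also generic over $\rat$ as a point of $P$. In particular, $q_e=t_ep_e$ with $t_e\neq0$ for each $e\in D$.

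Write $\Phi=\Phi_G$. The maps $d\Phi_p$ and $d\Phi_q$ are injective, and they have the same image by Lemma \ref{lem:generic}(c). So $d\Phi_q\circ T=d\Phi_p$ for some linear automorphism $T$ of $P$. For $y\in\real^d$, let $y^v\in P$ be the configuration which is $y$ at $v$ and $0$ elsewhere. Since $G-v$ is rigid, $x\in P$ has the form $y^v$ if and only if $d\Phi_p(x)$ vanishes on the edges of $G-v$. The same holds for $d\Phi_q$. Thus $T(y^v)=(B_vy)^v$ for some invertible matrix $B_v$. Applying $T$ to the relation $\sum_vy^v=0$ shows that all the $B_v$ are equal, say to $B$. The identity $d\Phi_q\circ T=d\Phi_p$ and (\ref{eq:slope}) now give
\[
B^Tq_e=p_e\quad(e\in L),\qquad(B-t_eI)\real^d\sub\spn{p_e}\quad(e\in D).
\]

We claim that $B$ is a scalar matrix. A rigid graph has edges of both types, so no vertex meets every direction edge. Choose distinct $e,g\in D$. If $d\geq3$, then $t_e=t_g$, because the image of $(t_e-t_g)I$ lies in $\spn{p_e,p_g}$. The image of $B-t_eI$ then lies in $\spn{p_e}\cap\spn{p_g}=\{0\}$, as required. If $d=2$, then the vector of each direction edge is an eigenvector of $B$, and the claim follows when $|D|\geq3$. Otherwise $D=\{e,g\}$ and these edges are disjoint, so $|V|\geq4$ and $|L|\geq2|V|-4\geq4$. Then $(B^T)^{-1}$ preserves the lengths of three pairwise independent vectors, so $B$ is orthogonal. Its eigenvectors $p_e,p_g$ are neither parallel nor perpendicular, so $B$ is again scalar.

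The length edges now force $B=\varepsilon I$ with $\varepsilon=\pm1$. Each $B-t_eI$ is singular, so $t_e=\varepsilon$ for all $e\in D$. Thus $q_e=\varepsilon p_e$ for all $e\in E$. Since $G$ is connected, $q=\varepsilon p$.
\eproof

\end{document}
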